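\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb}

\title{\bf NilCoxeter algebras and the Weyl algebra:\\ a proof by matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}

In this paper we give a short proof of Khovanov's theorem [K] that modules
over nilCoxeter algebras categorify the polynomial representation of the Weyl
algebra. We write $A_n$ for the $\Q$-algebra with generators
$Y_1,\dots,Y_{n-1}$ and relations
\begin{equation}
\label{relations}
Y_i^2=0,\qquad Y_iY_k=Y_kY_i\quad (|i-k|>1),\qquad
Y_iY_{i+1}Y_i=Y_{i+1}Y_iY_{i+1},
\end{equation}
so that $A_0=A_1=\Q$. Let $\C_n$ be the category of finite-dimensional left
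$A_n$-modules and $\C=\bigoplus_{n\ge 0}\C_n$. Denote by $F_X$ and $F_D$
induction and restriction along the homomorphisms $A_n\to A_{n+1}$,
$Y_i\mapsto Y_i$, with $F_D=0$ on $\C_0$. Denote by $\Psi$ the functor that
twists an $A_n$-module by the involution $Y_i\mapsto Y_{n-i}$. The theorem
says that $F_X$ and $F_D$ are exact endofunctors of $\C$ with the following
properties.

\begin{itemize}
\item[(a)] The Grothendieck group $K(\C)$ is identified with
$\bigoplus_n\Z\,x^n/n!\subset\Q[x]$, where the unique simple $A_n$-module has
class $x^n/n!$ and its projective cover has class $x^n$. The functors $F_X$
and $F_D$ induce multiplication by $x$ and $\partial=d/dx$.
\item[(b)] $F_DF_X\cong F_XF_D\oplus\Id$.
\item[(c)] $F_X$ is left adjoint to $F_D$ and right adjoint to $\Psi F_D\Psi$.
\item[(d)] The restrictions of $F_X$ to $\C_n$ and of $F_D$ to $\C_{n+1}$ are
indecomposable for all $n\ge 0$.
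\end{itemize}

The proof in [K] starts from the basis of $A_n$ indexed by permutations.
Exactness comes from a coset decomposition of the symmetric group, and (b)
from a double coset decomposition. For (c) one shows that $A_n$ is a Frobenius
algebra, finds its Nakayama automorphism, and extends to Frobenius algebras a
result of Rickard on adjoints of tensor functors. Later treatments of the
twisted adjunction ([SY], [RS], [PS], [PoS]) work in greater generality and
also reach the nilCoxeter case through the Frobenius structure.

Our proof uses no permutations and no Frobenius algebras. It rests on the
explicit matrices (\ref{matrices}) below. We make two computations, which show
that the matrices satisfy (\ref{relations}) and that they describe induction.
After that, (a) follows from their size, (b) from their block diagonal shape,
and (c) from their symmetry about the antidiagonal. Property (d) is checked on
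the simple module. Matrices of this kind are known for Hecke algebras, see
Ogievetsky and Poulain d'Andecy [OP]. The contribution here is to derive the
whole theorem from them, and in particular the twisted adjunction.

Section~\ref{Weyl} contains the complete proof and assumes only basic facts
about modules and adjoint functors. In Section~\ref{misc} we recover the
bimodule and graded forms of (b), obtain the Frobenius property as a
consequence, and comment on earlier work. The bialgebra-category structure
studied in Section~3 of [K] is a separate result, which we do not treat.

\section{The Weyl algebra and matrices over the nilCoxeter algebra}
\label{Weyl}

\subsection{Matrices}
\label{sec-matrices}

In this subsection modules may be infinite-dimensional, since we have not yet
shown that $\dim A_n$ is finite. Let
$E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For
$1\le i\le n$ define a block diagonal matrix of size $n+1$ over $A_n$ by
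\begin{equation}
\label{matrices}
M_i=\diag(\,\underbrace{Y_{i-1},\dots,Y_{i-1}}_{i-1}\,,\;E\,,\;
\underbrace{Y_i,\dots,Y_i}_{n-i}\,).
\end{equation}
The block $E$ occupies positions $i$ and $i+1$, and the undefined symbols
$Y_0,Y_n$ never occur. For example, when $n=3$,
\[
M_1=\diag(E,Y_1,Y_1),\qquad M_2=\diag(Y_1,E,Y_2),\qquad M_3=\diag(Y_2,Y_2,E).
\]

\begin{prop}
\label{prop-relations}
$M_1,\dots,M_n$ satisfy the defining relations of $A_{n+1}$.
\end{prop}

\emph{Proof:} Every block of $M_i$ has square zero.

Let $k>i+1$. The block $E$ of each of $M_i,M_k$ faces a block $\diag(y,y)$ of
the other, and commutes with it. In any remaining position the two diagonal
entries are $(Y_{i-1},Y_{k-1})$, $(Y_i,Y_{k-1})$ or $(Y_i,Y_k)$, the middle
case occurring only if $k>i+2$. These pairs commute, so $M_iM_k=M_kM_i$.

Outside positions $i,i+1,i+2$ the diagonal entries of $M_i,M_{i+1}$ are
$(Y_{i-1},Y_i)$ or $(Y_i,Y_{i+1})$, and satisfy the braid relation. In these
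three positions the blocks are
\[
P=\begin{pmatrix}0&1&0\\0&0&0\\0&0&Y_i\end{pmatrix},\quad
Q=\begin{pmatrix}Y_i&0&0\\0&0&1\\0&0&0\end{pmatrix},\quad\mbox{and}\quad
PQP=\begin{pmatrix}0&0&Y_i\\0&0&0\\0&0&0\end{pmatrix}=QPQ.
\quad\square
\]

For an $A_n$-module $N$, let $TN$ be the space of columns $N^{n+1}$, made into
an $A_{n+1}$-module by letting $Y_i$ act as $M_i$. On morphisms $T$ acts
componentwise. Put $c_j=Y_jY_{j+1}\cdots Y_n\in A_{n+1}$ for $1\le j\le n$,
and $c_{n+1}=1$.

\begin{prop}
\label{prop-induction}
The functor $T$ is left adjoint to restriction, and there is a natural
isomorphism
\begin{equation}
\label{induced}
TN\cong F_XN=A_{n+1}\otimes_{A_n}N,\qquad (v_j)\mapsto\sum_j c_j\otimes v_j .
\end{equation}
\end{prop}

\emph{Proof:} Let $V$ be an $A_{n+1}$-module. A linear map $TN\to V$ is a row
$f=(f_1,\dots,f_{n+1})$ of linear maps $N\to V$. It is a module map if and
only if $Y_if=fM_i$ for $1\le i\le n$, that is,
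\[
\begin{array}{llll}
\mbox{(i)}& Y_if_j=f_jY_{i-1}\quad (j<i),\qquad &\mbox{(ii)}& Y_if_i=0,\\[3pt]
\mbox{(iii)}& Y_if_{i+1}=f_i, &\mbox{(iv)}& Y_if_j=f_jY_i\quad (j>i+1).
\end{array}
\]
Put $g=f_{n+1}$. Equations (iii) say that $f_j=c_jg$ for all $j$, and
equations (iv) with $j=n+1$ say that $g$ is $A_n$-linear. These two conditions
imply all the other equations. Indeed, (ii) holds because $Y_i^2=0$, (iv) holds
because $Y_i$ commutes with $c_j$ for $j>i+1$, and (i) holds because, for
$j<i$,
\[
Y_ic_j=Y_j\cdots Y_{i-2}\,(Y_iY_{i-1}Y_i)\,Y_{i+1}\cdots Y_n=c_jY_{i-1}
\]
by the braid relation. So $f\mapsto g$ is a natural bijection
$\Hom(TN,V)\cong\Hom(N,F_DV)$. Induction is left adjoint to restriction as
well. By uniqueness of adjoints the map corresponding to $g(v)=1\otimes v$ is
an isomorphism, and this map is (\ref{induced}). $\square$

\subsection{Categories and functors}
\label{sec-functors}

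From now on we identify $F_X$ with $T$. On underlying vector spaces $F_X$ is
$N\mapsto N^{n+1}$ and $F_D$ is the identity (except on $\C_0$), so both are
exact endofunctors of $\C$. Proposition~\ref{prop-induction} includes the
first half of (c). We next prove (b).

\begin{prop}
\label{prop-weyl}
$F_DF_X\cong F_XF_D\oplus\Id$.
\end{prop}

\emph{Proof:} Let $N\in\C_n$. The module $F_DF_XN$ is $N^{n+1}$ with the
operators $M_1,\dots,M_{n-1}$. For $i<n$ we have $M_i=\diag(M_i',Y_i)$, where
$M_i'$ is the matrix (\ref{matrices}) with $n-1$ in place of $n$. Hence the
first $n$ coordinates form the module $F_XF_DN$, and the last one forms the
module $N$. This splitting is natural in $N$. $\square$

\vspace{0.1in}

Taking $N=A_n$ in (\ref{induced}) gives $\dim A_{n+1}=(n+1)\dim A_n$, so
$\dim A_n=n!$. The relations (\ref{relations}) are homogeneous for
$\deg Y_i=1$. Since $A_n$ is finite-dimensional, its positive degree part is a
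nilpotent ideal, of codimension one. Thus $A_n$ is local. Its only simple
module is $L_n=\Q$, with all $Y_i$ acting by zero, and the projective cover of
$L_n$ is $P_n=A_n$. We can therefore identify $K(\C)$ with
$\bigoplus_n\Z\,x^n/n!$ by setting
\[
[N]=(\dim N)\,\frac{x^n}{n!}\qquad\mbox{for } N\in\C_n .
\]
The next statement is (a).

\begin{prop}
\label{prop-groth}
$[L_n]=x^n/n!$ and $[P_n]=x^n$. For $N\in\C$ we have $[F_XN]=x[N]$ and
$[F_DN]=\partial[N]$.
\end{prop}

\emph{Proof:} We have $\dim L_n=1$ and $\dim P_n=n!$. On $\C_n$ the functor
$F_X$ multiplies dimensions by $n+1$, while $F_D$ preserves them if $n>0$ and
is zero if $n=0$. $\square$

\vspace{0.1in}

Property (d) consists of the cases $(r,s)=(1,0)$ and $(0,1)$ of the following
statement.

\begin{prop}
\label{prop-indec}
For $r\ge 0$ and $0\le s\le n$, the restriction of $F_X^rF_D^s$ to $\C_n$ is
indecomposable.
\end{prop}

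\emph{Proof:} The functor sends $L_n$ to
$A_{n-s+r}\otimes_{A_{n-s}}L_{n-s}$. This is a nonzero cyclic module over a
local algebra, so it is indecomposable. If the functor is $G\oplus G'$, then
one summand, say $G'$, kills $L_n$. A summand of an exact functor is exact, and
every object of $\C_n$ is an iterated extension of copies of $L_n$. Hence
$G'=0$. $\square$

\subsection{Contravariant duality}
\label{sec-duality}

It remains to prove the second half of (c). The relations (\ref{relations})
are preserved by reversing words and by $Y_i\mapsto Y_{n-i}$. So for
$N\in\C_n$ we can define $N^\vee\in\C_n$ as the dual space $N^*$, with $Y_i$
acting by the transpose $Y_{n-i}^*$. This is a contravariant equivalence of
$\C$, and $N^{\vee\vee}=N$.

\begin{prop}
\label{prop-dual}
There are natural isomorphisms
\[
(F_XN)^\vee\cong F_X(N^\vee),\qquad (F_D(V^\vee))^\vee\cong\Psi F_D\Psi V .
\]
\end{prop}

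\emph{Proof:} Let $N\in\C_n$. On $(F_XN)^\vee=(N^*)^{n+1}$ the generator $Y_i$
acts by the transpose of $M_{n+1-i}$, which is
\[
\diag(\,\underbrace{Y^*_{n-i},\dots,Y^*_{n-i}}_{n-i}\,,\;E^t,\;
\underbrace{Y^*_{n-(i-1)},\dots,Y^*_{n-(i-1)}}_{i-1}\,).
\]
Reversing the order of the $n+1$ coordinates turns this into the matrix $M_i$
of the module $N^\vee$. This gives the first isomorphism.

For $V\in\C_{n+1}$, both sides of the second isomorphism are the space $V$,
with $Y_i\in A_n$ acting as $Y_{n+1-(n-i)}=Y_{i+1}$. For $V\in\C_0$ both sides
are zero. $\square$

\begin{corollary}
\label{cor-adjoint}
$F_X$ is right adjoint to $\Psi F_D\Psi$.
\end{corollary}

\emph{Proof:} By Propositions~\ref{prop-induction} and~\ref{prop-dual} we have,
naturally in $V$ and $N$,
\begin{align*}
\Hom(V,F_XN)&\cong\Hom(F_X(N^\vee),V^\vee)\\
&\cong\Hom(N^\vee,F_D(V^\vee))\cong\Hom(\Psi F_D\Psi V,N).\quad\square
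\end{align*}

This completes the proof of (a)--(d).

\section{Miscellaneous}
\label{misc}

\subsection{Bimodules and the Frobenius property}

All of the above isomorphisms are natural. Evaluated on $N=A_n$, they
therefore commute with right multiplication. In this way (\ref{induced}) shows
that $A_{n+1}$ is a free right $A_n$-module with basis $c_1,\dots,c_{n+1}$.
Reversing words shows that it is free on the left too. For $n\ge1$,
Proposition~\ref{prop-weyl} becomes the isomorphism of $A_n$-bimodules
\[
(A_n\otimes_{A_{n-1}}A_n)\oplus A_n\cong A_{n+1},\qquad
(a\otimes b,\,c)\mapsto aY_nb+c,
\]
which is the map of [K, Proposition~5]. Proposition~\ref{prop-indec} implies
that the bimodules $A_{n-s+r}\otimes_{A_{n-s}}A_n$ lifting the monomials
$x^r\partial^s$ are indecomposable, a fact left as an exercise in [K]. The
equality $\dim\Hom(P_n,N)=\dim N$ for $N\in\C_n$ says that $\Hom$ out of
projectives lifts the bilinear form $(x^n,x^m)=\delta_{n,m}\,n!$.

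Since $P_n\cong F_X^nL_0$, Proposition~\ref{prop-dual} gives
$P_n\cong P_n^\vee$. The antiinvolution $Y_i\mapsto Y_{n-i}$ identifies
$P_n^\vee$ with the dual of the right regular module. Hence $A_n$ is a
Frobenius algebra.

\subsection{Graded modules}

Let $N$ be a graded $A_n$-module, and let $\{1\}$ raise degrees by one. As
$\deg c_j=n+1-j$, the isomorphism (\ref{induced}) reads
\[
F_XN\cong N\{n\}\oplus\dots\oplus N\{1\}\oplus N .
\]
The first $n$ summands form $F_XF_DN\{1\}$. The proof of
Proposition~\ref{prop-weyl} thus gives $F_DF_X\cong F_XF_D\{1\}\oplus\Id$,
the lift of $\partial x=qx\partial+1$ stated in [K, Section~4.1].

\subsection{Hecke algebras and earlier work}

The elements $c_j$ are the usual minimal coset representatives, and appear in
[K, Proposition~4]. The matrix $M_i$ records left multiplication by $Y_i$ on
them. For affine and cyclotomic Hecke algebras, explicit formulas of this type
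for induced modules are given in [OP, Section~4.3], where they specialize to
the Burau representation. Proving that a spanning set is free by first
building a module on it is a classical device, often attributed to van der
Waerden [W].

The isomorphism $(F_XN)^\vee\cong F_X(N^\vee)$ is due to Khovanov
[K, Proposition~9], who deduces it from the Frobenius structure. We read it off
from (\ref{matrices}), and this is what lets us prove (c) without that
structure. Adjunctions between induction and restriction for nil Hecke algebras
of arbitrary finite Coxeter groups are described by Manion and Rouquier [MR].

\end{document}
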